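\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ch}{\rightsquigarrow}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Win}{W^{\mathrm{in}}}
\newcommand{\Wout}{W^{\mathrm{out}}}
\newcommand{\fnorm}[1]{\|#1\|_{\sup}}

\begin{document}

\title{Attractors at Finite Error:\\ Intensity and a Sharp Morse Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
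\maketitle

\begin{abstract}
A model known only up to an error $r$ determines some features of the long-term dynamics and leaves others open. Meyer and McGehee showed that an attractor of intensity at least $r$ survives every smaller error, and they conjectured that the changes caused by growing errors reveal a Morse decomposition. We prove a sharp form of this conjecture. On a trapping region of dimension at least four, one smooth vector field within distance $r$ of the model has only the attractors that intensity protects: its whole lattice of attractors is isomorphic, by continuation, to the lattice of attractors of intensity at least $r$. In dimension at least three, we obtain a max--min formula for the distance from a model to the systems with at most $k$ disjoint attractors. Both results follow from a theorem that realizes the control sets of any open convex error bound, together with their order, as the chain components of a single smooth flow. This theorem holds exactly in dimension at least four, holds up to finitely many components of trivial Conley index in dimension three, and fails in the plane.
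\end{abstract}

\section{Introduction}

Conley's theory describes the long-term behavior of a flow through its chain components and the order in which trajectories pass between them \cite{conley}. This description is too fine to be read off an inexact model, since a uniformly small change in the vector field can split one component into many. If we know a vector field $f$ on $\R^n$ only up to an error $r$, how much of the description do we know?

Meyer and McGehee \cite{mm}, building on McGehee's work on maps \cite{mcgehee}, gave a partial answer. The \emph{intensity} $\mu(A)$ of an attractor is the size of the control needed to steer from $A$ out of its basin. They proved that $A$ continues to every vector field closer to $f$ than $\mu(A)$. They also conjectured, informally, that growing perturbations change the global dynamics in stages that reveal a Morse decomposition.

Here we make the conjecture precise and show that the resulting decomposition is sharp. Group two chain components of $f$ together when controls of size less than $r$ can steer from each to the other. On a compact trapping region this gives a finite partially ordered set $\cP_r(f)$, and we show that
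\begin{itemize}
\item[(i)] every vector field within distance $r$ of $f$ has a Morse decomposition indexed by $\cP_r(f)$ with the same Conley indices, up to Morse sets of trivial index;
\item[(ii)] if $n\geq4$, some $C^\infty$ vector field within distance $r$ of $f$ has exactly $\cP_r(f)$ as its ordered set of chain components; and
\item[(iii)] if $n\geq3$, the distance from $f$ to the fields with at most $k$ disjoint attractors is the supremum of $\min_i\mu(A_i)$ over disjoint attractors $A_0,\dots,A_k$ of $f$, provided the region remains trapping for somewhat larger errors.
\end{itemize}
Statement (i) is the expected half. Our main result, Theorem \ref{main}, gives (ii) and allows the error bound to depend on position and direction. It says that one time-independent perturbation removes all attractors of intensity below $r$ at once and creates no new ones.

\begin{example}\label{ex:intro}
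Let $f:\R\to\R$ have sinks $a_1<a_2<a_3$ separated by sources $b_1<b_2$, and let it point strongly inward far away. Suppose the maximum values of $|f|$ on the four gaps between these equilibria are $3,1,2,4$, from left to right. The sinks then have intensities $3,1,4$.

For $r\leq1$ the set $\cP_r(f)$ has five elements. As $r$ passes $1$, the source $b_1$ is grouped with $a_2$. They are joined by $b_2$ when $r$ passes $2$, by $a_1$ when $r$ passes $3$, and by $a_3$ when $r$ passes $4$. Each stage is realized by setting $f$ equal to zero on the gaps of height less than $r$. The model is at distance $1$ from a bistable system and at distance $3$ from a monostable one. \hfill //
\end{example}

In higher dimensions the flow may be too fast to stop anywhere in a group, and the group may contain horseshoes that no allowed perturbation removes. One can connect two recurrent sets by redirecting the flow along a thin tube. But the tube drags the trajectories that cross it and can create new recurrent sets, which call for further tubes. The work lies in ending this regress after finitely many smooth modifications.

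The groups above come from the control sets of Colonius and Kliemann \cite{ck}, who relate them to Morse decompositions as the control range shrinks to zero. Bernard and Suhr \cite{bs} developed Conley's Lyapunov theory for cone fields, and Yokoyama \cite{yokoyama} constructed Morse graphs that coarsen with the error. Gameiro, Gelb and Mischaikow \cite{ggm} showed that Morse information can be recovered from sufficiently accurate approximations. These works describe structure shared by a family of systems, as in (i). The new point here is that a single member of the family has no further attractors. When the whole manifold is one control set, such a member can be sought among volume-preserving fields by adding up closed tubes in the manner of Sullivan \cite{sullivan}, but that method does not apply to control sets with inflow or outflow. Our problem has an analogue in the optimal simplification of functions on surfaces \cite{blw}. The other conjecture in \cite{mm}, on time discretization, was proved by Yu and Wang \cite{yw}.

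Section \ref{sec:prelim} reviews chain recurrence and introduces general error bounds. Section \ref{sec:classes} proves (i), states the main theorem, and shows that it fails in the plane. Section \ref{sec:homes} gives two local modifications of a flow. Section \ref{sec:combs} makes a flow so strongly hyperbolic that only finitely many connections need to be built. It adapts the fitting technique of Smale, Shub and Sullivan \cite{smale,shub,ss}, which Zeeman and de Oliveira carried over to flows \cite{zeeman,oliveira}; we prove the version we need. Section \ref{sec:proof} proves the main theorem, and Section \ref{sec:intensity} translates it into the language of intensity.

\section{Preliminaries}\label{sec:prelim}

\subsection{Chain recurrence}

Throughout, $M$ is a closed smooth manifold of dimension $n=d+1$ with an auxiliary Riemannian metric. Vector fields are at least Lipschitz, and smooth means $C^\infty$. We write $\varphi^t$ for the flow of the field under discussion.

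We write $x\ch y$ if, for all $\epsilon,T>0$, there are points $x=x_0,\dots,x_k=y$ with $k\geq1$ and times $t_i\geq T$ such that $\dist(\varphi^{t_i}(x_i),x_{i+1})<\epsilon$. The points with $x\ch x$ form the \emph{chain recurrent set}. Its classes of mutually related points are the \emph{chain components}. An \emph{attractor block} is a compact set $B$ with $\varphi^t(B)\subset\operatorname{int}B$ for all $t>0$, and then $\omega(B)$ is an \emph{attractor}. We count the empty set as an attractor, so that the attractors form a lattice under inclusion. A \emph{down-set} in an ordered set is a subset that contains everything below each of its elements.

We use the following standard facts, along with the invariance of the Conley index under continuation \cite{conley}.
\begin{itemize}
\item[(C1)] The relation $\ch$ is transitive and closed, also jointly with the parameter in a continuous family of flows. If $p\in\alpha(x)$ and $q\in\omega(x)$, then $p\ch x\ch q$.
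\item[(C2)] The chain recurrent set is compact and invariant, and the chain components are its connected components. Each $\alpha(x)$ and each $\omega(x)$ lies in one of them.
\item[(C3)] An attractor is determined by the chain components it contains. An attractor block containing $x$ contains every $y$ with $x\ch y$.
\item[(C4)] Given a down-set in a Morse decomposition, the points whose $\alpha$-limit sets lie in its Morse sets form an attractor. If there are finitely many chain components, they form a Morse decomposition from which every attractor arises in this way.
\end{itemize}

\subsection{Error bounds}

\begin{definition}
A \emph{tolerance} is an open set $F\subset TM$ whose fibers $F_x$ are nonempty and convex. A vector field is \emph{admissible} if its values lie in $F$. A piecewise $C^1$ path of positive duration is \emph{admissible} if its one-sided velocities lie in $F$. We write $x\to y$ if an admissible path runs from $x$ to $y$.
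\end{definition}

\begin{example}\label{ex:euclid}
Fix a norm on $\R^n$ and a bounded Lipschitz field $f$. Call a compact smooth domain $X\subset\R^n$ \emph{$r$-trapping} if $f(x)+v$ points strictly into $X$ whenever $x\in\partial X$ and $\|v\|<r$. View $X$ inside $M=S^n$ and extend $f|_X$ to $M$. Put $F_x=\{f(x)+v:\|v\|<r\}$ for $x\in X$, and $F_x=T_xM$ elsewhere. This is a tolerance, and admissible paths cannot leave $X$. A field $g$ is admissible exactly when $\fnorm{f-g}<r$, the supremum being taken over $X$. \hfill //
\end{example}

\begin{lemma}\label{reach}
The relation $\to$ is open and transitive, and it can be defined using smooth paths. If $x\ch y$ for an admissible field, then $x\to y$.
\end{lemma}

\begin{proof}
Admissibility is preserved by concatenation and by $C^1$-small changes, and such changes move the endpoints freely. Mollifying a corner in a chart replaces velocities by convex combinations of nearby ones, so it also preserves admissibility. Given a chain with $T=1$ and $\epsilon$ small, absorb each jump by a $C^1$-small correction during the preceding unit of time.
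\end{proof}

Suppose $n\geq3$ and $g$ is a smooth field with finitely many zeros. Call a smooth path $\gamma$ \emph{oblique} if $\dot\gamma$ and $g(\gamma)$ are everywhere linearly independent. Dependence is a condition of codimension $n-1\geq2$. So by general position, finitely many admissible paths can be perturbed to be oblique, embedded, disjoint from each other, and disjoint from finitely many given arcs. We may also keep them passing through finitely many prescribed distinct points where $g\neq0$, with the given arcs avoided everywhere else.

\section{Classes and Morse Decompositions}\label{sec:classes}

Fix a tolerance $F$.

\begin{definition}
A \emph{class} is a nonempty set of the form $\{y:x\to y\to x\}$. For classes $D,D'$ we write $D\succeq D'$ if $x\to y$ for $x\in D$ and $y\in D'$. For an admissible field $g$, let $\cP(g)$ be the set of classes that meet its chain recurrent set, and let
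\[S_D(g)=\{x:\alpha(x)\cup\omega(x)\subset D\}.\]
\end{definition}

Classes are the open counterparts of control sets \cite{ck}. They are open, disjoint, and partially ordered by $\succeq$. An admissible path with both ends in $D$ stays in $D$.

\begin{proposition}\label{morse}
Let $g$ be admissible. Every chain component of $g$ lies in a class, and $\cP(g)$ is finite. The sets $S_D(g)$ with $D\in\cP(g)$ form a Morse decomposition ordered by $\succeq$. For every class $D$, the possibly empty set $S_D(g)$ is an isolated invariant set in $D$ whose Conley index does not depend on $g$.
\end{proposition}

\begin{proof}
The first assertions follow from Lemma \ref{reach}, (C2), and the openness of classes. By (C1), the class of $\alpha(x)$ lies weakly above that of $\omega(x)$.

Let $g_\lambda$, $0\leq\lambda\leq1$, be the segment between two admissible fields, and put $S=\{(\lambda,x):x\in S_D(g_\lambda)\}$. Suppose points $(\lambda_k,x_k)\in S$ converge to $(\lambda,x)$. Choose $p_k\in\alpha(x_k)$ and $q_k\in\omega(x_k)$, converging along a subsequence to $p$ and $q$. By (C1), $p\ch p\ch x\ch q\ch q$ for $g_\lambda$. Thus $p$ and $q$ lie in classes, and both classes are $D$ because classes are open. Hence $x\in D$.

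The closure of $S$ is therefore a compact invariant subset of $[0,1]\times D$, so it equals $S$. A compact neighborhood in $D$ of the projection of $S$ isolates $S_D(g_\lambda)$ for every $\lambda$. The remaining assertions follow.
\end{proof}

Our main result says that for one admissible field this decomposition cannot be refined, and no relation can be dropped from its order.

\begin{theorem}\label{main}
Let $n\geq3$, let $f$ be admissible, and let $\cD$ be a finite set of classes containing $\cP(f)$. There is a smooth admissible field $g$ with the following properties.
\begin{enumerate}
\item[(1)] Each $D\in\cD$ contains exactly one chain component $K_D$ of $g$.
\item[(2)] For $D,D'\in\cD$, we have $K_D\ch K_{D'}$ if and only if $D\succeq D'$.
\item[(3)] If $n\geq4$, then $g$ has no other chain components. If $n=3$, it has at most finitely many others, and each is an isolated invariant set of trivial Conley index.
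\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{sec:homes}--\ref{sec:proof}. First we show that the restriction $n\geq3$ is necessary.

\begin{example}\label{ex:plane}
Give $\R^2$ the max norm, take $r=1$, and consider $\dot x=a(x)$, $\dot y=b(x,y)$. Let $a(\pm6)=0$, $a>0$ on $(-6,6)$, and $a=2$ on $[-5,5]$. Let $b=-2\sin2\pi y$ where $|x|\geq5$ and $|y|\leq1$. Let $b=0$ on $[-4,4]\times[-1,1]$ and on the lines $y=\pm1$. Complete $a$ and $b$ so that a large rectangle with rounded corners is $1$-trapping.

An admissible path runs from the equilibrium $(-6,1)$ to the equilibrium $(6,-1)$. It follows the lines $y=\pm1$, except that $\dot y=-\frac12$ on $|x|\leq4$. Every admissible path between these equilibria crosses the strip $|x|\leq5$ once, from left to right. It enters with $y>\frac34$ and leaves with $y<-\frac14$, because outside the strip neither of these levels can be crossed downward.

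Suppose an admissible $g$ satisfied (1) and (2). Turning chains into admissible paths as in Lemma \ref{reach} and letting $\epsilon\to0$, we would get an orbit segment of $g$ across the strip from $y\geq\frac34$ to $y\leq-\frac14$. By the same argument there would be another from $y\leq-\frac34$ to $y\geq\frac14$. Both are graphs over $x$, so they intersect, contradicting uniqueness of solutions. \hfill //
\end{example}

\section{Shears and Homes}\label{sec:homes}

From here through Section \ref{sec:proof} we assume the hypotheses of Theorem \ref{main}. We write points of $\R^d$ as $z=(z_1,\hat z)$ with $\hat z\in\R^{d-1}$.

For an admissible field $g$, the inclusion $\cP(g)\subset\cD$ holds exactly when every forward orbit meets the open set $\bigcup\cD$. It therefore survives admissible changes of $g$ inside $\bigcup\cD$. By compactness it also survives uniformly small changes anywhere.

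\subsection{Shears}

Let $g$ be smooth and admissible, and let $\gamma:[0,T]\to M$ be an embedded oblique admissible arc. Extend $\gamma$ to a hypersurface transverse to $g$. This gives coordinates $(u,z)\in\R\times\R^d$ near $\gamma$ in which $g=\partial_u$ and $\gamma(t)=(0,(t,0))$. A \emph{box} around $\gamma$ is a set $[-2\delta,2\delta]\times\overline U$, where $U$ is a smoothly bounded open neighborhood of $[0,T]\times\{0\}$. We take boxes so thin that $\partial_{z_1}$ is admissible on them.

Choose nonnegative functions $\psi\in C_c^\infty(U)$ and $\chi\in C_c^\infty(-\delta,\delta)$ with $\int\chi=1$, and a number $\lambda>0$. The corresponding \emph{shear} replaces $g$ in the box by
\[\frac{\partial_u+\lambda\chi(u)\psi(z)\,\partial_{z_1}}{1+\lambda\chi(u)\psi(z)}.\]
This field is admissible by convexity, and $u$ still increases along it. The passage from $u=-\delta$ to $u=\delta$ is the time-$\lambda$ map $\kappa$ of $\psi\,\partial_{z_1}$. We always take $\psi>0$ on a cylinder $C=[0,T]\times\{|\hat z|\leq\rho\}$, and $\lambda$ so large that
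\begin{equation}\label{shear}
\kappa(C)\subset\supp\psi\cap\{z_1>T\},\qquad \kappa^{-1}(C)\subset\supp\psi\cap\{z_1<0\}.
\end{equation}

\begin{lemma}\label{bridges}
There is a smooth admissible field $g$ with disjoint embedded orbit segments, one from a point of $D$ to a point of $D'$ for each pair $D\succ D'$ in $\cD$. If $n\geq4$, we can also arrange that $\cP(g)\subset\cD$.
\end{lemma}

\begin{proof}
Approximate $f$ by a smooth admissible field $g'$ with finitely many zeros and $\cP(g')\subset\cD$. Join the pairs of classes by disjoint embedded oblique admissible arcs, and shear along them in disjoint thin boxes. By \eqref{shear}, each box contains an orbit segment from near the start of its arc to near the end. Classes are open, so these segments are as required.

Let $n\geq4$ and $K=M\setminus\bigcup\cD$. Orbit segments of $g'$ in the compact set $K$ have bounded duration. Call such a segment a chord if it has positive duration and both ends lie on the arcs. Its ends are distinct, since $K$ contains no periodic orbit. The equation $\varphi^u(\gamma_1(s))=\gamma_2(t)$ has three unknowns and $n$ components, so arcs in general position have no chords.

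For thin boxes it follows that no orbit segment of $g'$ in $K$ leaves a box and later enters a box. Otherwise, shrinking the boxes would give a chord in the limit. Its duration would be positive, because the arcs are disjoint and $u$ increases on a fixed neighborhood of each. A forward orbit of $g$ that stayed in $K$ would thus eventually avoid the boxes and be an orbit of $g'$, which is impossible.
\end{proof}

We call these orbit segments \emph{bridges}.

\subsection{Homes}

We next place in each class a chain-connected set that absorbs one open set of orbits and emits another. All other recurrence in the class will be attached to it. Let $B_R$ be the open ball of radius $R$ about the origin of $\R^d$.

\begin{definition}
A \emph{home} for $g$ in a class $D$ is an embedded solid torus $S^1\times\overline B_4\subset D$, with coordinates $(t,z)$ and with $S^1$ of any length, such that $\partial_t+w$ is admissible for all $w\in\R^d$ with $|w|\leq1$, and such that on $S^1\times\overline B_3$ the field $g$ is
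\begin{equation}\label{home}
\dot t=1,\qquad \dot z_1=\beta(z)(1-z_1^2),\qquad \dot{\hat z}=-\beta(z)\,z_1\hat z.
\end{equation}
Here $\beta\geq0$ is smooth and vanishes exactly on $[-1,1]\times\{0\}$. We put
\begin{gather*}
Q_D=S^1\times[-1,1]\times\{0\},\\
\Win_D=S^1\times[0,2]\times\{|\hat z|\leq1\},\qquad \Wout_D=S^1\times[-2,0]\times\{|\hat z|\leq1\},
\end{gather*}
and $W_D=\Win_D\cup\Wout_D$.
\end{definition}

\begin{lemma}\label{homelemma}
\textup{(1)} For any field that equals $g$ on $W_D$, the set $Q_D$ lies in one chain component. Points of $\Win_D$ have $\omega$-limit sets in $Q_D$, and points of $\Wout_D$ have $\alpha$-limit sets in $Q_D$.

\textup{(2)} Any two points of $D\setminus W_D$ are joined by an admissible path in $D\setminus W_D$.
\end{lemma}

\begin{proof}
(1) The set $Q_D$ is connected and consists of periodic points. The set $\Win_D$ is forward invariant. On it the derivative of $(z_1-1)^2+|\hat z|^2$ is
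\[-2\beta(z)\left[(z_1-1)^2(1+z_1)+z_1|\hat z|^2\right],\]
which is negative off $Q_D$. Reversing time and the sign of $z_1$ gives the claim for $\Wout_D$.

(2) Since $d\geq2$, the cross-section of $W_D$ does not disconnect $B_4$. Any two points of $(S^1\times B_4)\setminus W_D$ are therefore joined by an admissible path in that set: move $z$ slowly to its target, then wait until $t$ has the right value. Given an admissible path in $D$ that meets $W_D$, use such a detour from just before its first visit to just after its last.
\end{proof}

\begin{proposition}\label{base}
There are a finite set of classes $\cD'\supset\cD$, equal to $\cD$ if $n\geq4$, and a smooth admissible field $g_0$ with finitely many zeros and $\cP(g_0)=\cD'$. This field has a home in each class of $\cD'$, and bridges as in Lemma \ref{bridges} that miss the homes.
\end{proposition}

\begin{proof}
Take $g$ from Lemma \ref{bridges} and put $\cD'=\cD\cup\cP(g)$. Each class contains a smooth closed admissible curve. Traverse it twice if it reverses orientation, and perturb it to be embedded and to miss the bridges. Its normal bundle is then trivial, and a thin tubular neighborhood with rescaled fibers has the required coordinates. For small $\beta$ the field \eqref{home} is admissible there. Splice it into $g$ with a cutoff function, which preserves admissibility by convexity. Finally, make the zeros nondegenerate by a small perturbation supported near them.
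\end{proof}

\section{Combing a Flow}\label{sec:combs}

In this section we perturb a flow slightly so that it contracts and expands very strongly along the cells of a triangulation. A recurrent orbit will then be approximated by orbits through any prescribed interior points of the cells it visits.

\subsection{Cells}

Let $U\subset\R^d$ be a bounded open set with smooth boundary, and fix a \emph{mesh} $\nu>0$. Choose a set $V\subset U$, locally finite in $U$, such that
\[\dist(x,V)\leq\min\{\nu,\ \tfrac1{10}\dist(x,\partial U)\}\qquad\text{for all }x\in U.\]
Choose it so that any $d+1$ of its points are affinely independent and no $d+2$ lie on a sphere. Put $V^+=V\cup(\R^d\setminus U)$, and let $N(x)$ be the convex hull of the points of $V^+$ nearest to $x$. Thus $N(x)=\{x\}$ for $x\notin U$.

For $x\in U$, the set $N(x)$ is a simplex with vertices in $V$. We call these simplices \emph{cells}. The \emph{dual} $\sigma^*$ of a cell $\sigma$ is the set of points for which every vertex of $\sigma$ is a nearest point of $V^+$. These are the usual Delaunay and Voronoi cells. Both families are locally finite in $U$, and faces of cells are cells. The dual $\sigma^*$ is a compact convex polytope in $U$ of dimension $d-\dim\sigma$, orthogonal to $\sigma$. Its proper faces are the duals of the cells that properly contain $\sigma$. We write $\ri$ for relative interior.

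The closed set
\[G=\{(x,y):y\in N(x)\}=\{(x,x):x\notin U\}\ \cup\ \bigcup_\sigma\sigma^*\times\sigma\]
is the graph of the subdifferential of the convex function $x\mapsto\sup_{v\in V^+}(\langle v,x\rangle-\frac12|v|^2)$. By Minty's theorem \cite{minty}, for such a graph and $0<t<1$ the map
\[\pi_t:G\to\R^d,\qquad\pi_t(x,y)=(1-t)x+ty\]
is a bijection with Lipschitz inverse. The sets $\pi_t(\sigma^*\times\sigma)$ are the mixed cells of \cite{edelsbrunner}. Note that $|x-y|\leq\nu$ on $G$, and that $\pi_t(x,y)\in U$ exactly when $x\in U$.

\subsection{Slabs}

Let $g$ be a smooth field. A \emph{slab} is an embedded copy of $[0,\tau]\times\overline U$ near which $g=\partial_u$, where $u$ is the first coordinate. It has an \emph{entrance} $\{0\}\times U$, an \emph{exit} $\{\tau\}\times U$, and a \emph{side} $[0,\tau]\times\partial U$. We name points of the entrance and exit by their coordinates in $U$. Fix finitely many disjoint slabs, each with its own $U$, $\tau$, $\nu$ and cells.

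\begin{lemma}\label{comb}
For small $\epsilon>0$ there is a smooth field $g_\epsilon$ that equals $g$ outside the interiors of the slabs and has the form $\partial_u+v$ in each slab, with $v\in\R^d$ and $|v|\leq4\nu/\tau$, such that the following hold.
\begin{enumerate}
\item[(1)] The orbit entering at $\pi_\epsilon(x,y)$ exits within $\epsilon\nu$ of $\pi_{1-\epsilon}(x,y)$.
\item[(2)] For $(x,y)$ in any given compact subset of some $\ri\sigma^*\times\ri\sigma$, it exits exactly at $\pi_{1-\epsilon}(x,y)$ once $\epsilon$ is small enough.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\epsilon\leq t\leq1-\epsilon$ define $w_t(\pi_t(x,y))=y-x$. This time-dependent field is continuous, uniformly Lipschitz in space, bounded by $\nu$, and zero off $U$. Its solutions are the tracks $t\mapsto\pi_t(x,y)$. The tracks of the pairs in $\ri\sigma^*\times\ri\sigma$ fill an open set on which $w$ is smooth.

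Exhaust the union of the sets $\ri\sigma^*\times\ri\sigma$ by compact sets $G_\epsilon$ as $\epsilon\to0$. Approximate $w$ uniformly by a smooth field $\tilde w$, compactly supported in $U$, that equals $w$ on the tracks of $G_\epsilon$. By Gr\"onwall's inequality we may assume that its solutions stay within $\epsilon\nu$ of those of $w$, and that $|\tilde w|\leq2\nu$. Let $t(u)$ increase smoothly from $\epsilon$ to $1-\epsilon$, with $t'\leq2/\tau$ and with $t'=0$ near $0$ and $\tau$. Put $v=t'(u)\,\tilde w_{t(u)}$.
\end{proof}

We say that $g_\epsilon$ is obtained by \emph{combing} $g$. A \emph{crossing} is a passage of a $g_\epsilon$-orbit from the entrance of a slab to its exit. If it enters at $\pi_\epsilon(x,y)$, its \emph{label} is $(x,y)$ and its \emph{type} is the cell $\sigma=N(x)$, so that $(x,y)\in\sigma^*\times\sigma$. The crossing enters within $\epsilon\nu$ of $x$, exits within $2\epsilon\nu$ of $y$, and changes the coordinate in $U$ by at most $\nu$.

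\subsection{Transitions}

\begin{definition}
A \emph{transition} $\sigma\to\sigma'$ is an orbit segment of the uncombed field $g$ that starts on an exit at a point of $\sigma$, ends on an entrance at a point of $\sigma'^*$, and meets no entrance in between. It is \emph{level} if $\dim\sigma=\dim\sigma'$. We call $g$ \emph{generic} if
\begin{itemize}
\item every transition $\sigma\to\sigma'$ has $\dim\sigma'\leq\dim\sigma$, and
\item every level transition misses all sides, and its Poincar\'e map carries $\sigma$ transversally to $\sigma'^*$.
\end{itemize}
\end{definition}

For generic $g$, a level transition runs from $\ri\sigma$ to $\ri\sigma'^*$. This follows by applying the first condition to faces.

\begin{lemma}\label{generic}
Let $W$ be a compact set disjoint from the slabs. Then $g$ can be made generic by an arbitrarily $C^1$-small smooth perturbation that vanishes near $W$ and near the slabs.
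\end{lemma}

\begin{proof}
Enlarge $W$ and the slabs slightly to disjoint closed sets, and consider the Baire space of smooth perturbations that vanish on their union $B$. A transition is an embedded arc, since a periodic orbit would meet the entrance of the first slab before closing up. It has points outside $B$. If it runs along a side, it has such points both before and after doing so. By variation of constants, a perturbation supported near such a point moves a later point of the arc in any prescribed direction and leaves the earlier part fixed.

Parametric transversality therefore applies, as in the Kupka--Smale theorem \cite{ar}. There are countably many pairs of cells $\sigma,\sigma'$; write $k,k'$ for their dimensions. For a residual set of perturbations, the following two conditions hold along all such arcs, with $y$ ranging over the affine span of $\sigma$ in its exit.

First, $(y,t)\mapsto\varphi^t(y)$ is transverse to the affine span of $\sigma'^*$ in its entrance. The domain has dimension $k+1$ and the target has codimension $k'+1$. So a transition requires $k\geq k'$, and level transitions are transverse.

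Second, for each slab the map $(y,s,t)\mapsto(\varphi^s(y),\varphi^t(y))$, $0<s<t$, is transverse to the product of $\{0\}\times\partial U$ with that span. The domain has dimension $k+2$ and the target has codimension $k'+3$. So a transition that meets a side requires $k>k'$.
\end{proof}

\begin{proposition}\label{shadow}
Let $g$ be generic, let $L>0$, and let $\cK$ be a finite set of cells. For each $\sigma\in\cK$ fix points $x_\sigma\in\ri\sigma^*$ and $y_\sigma\in\ri\sigma$. The following holds for all sufficiently small $\epsilon$.

Suppose a forward orbit of $g_\epsilon$ contains a crossing of type in $\cK$ in every time interval of length $L$, and that the types $\sigma^-,\sigma^+\in\cK$ both occur infinitely often. Then its $\omega$-limit set meets the closure of the union of the orbit segments that begin with a crossing labelled $(x_{\sigma^-},\cdot)$ and end with a crossing labelled $(\cdot,y_{\sigma^+})$.
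\end{proposition}

\begin{proof}
\emph{Step 1: limits of orbit segments.} Call a sequence of transitions $\sigma_0\to\sigma_1\to\dots\to\sigma_l$ a string if $\sigma_0,\sigma_l\in\cK$ and its duration, counting the time needed to cross each slab, is at most $2L$.

Take a sequence of orbit segments of $g_\epsilon$, with $\epsilon\to0$, that last at most $2L$ and begin and end with crossings of type in $\cK$. The number of crossings is bounded. Along a subsequence the segments cross the same slabs in the same order and the labels converge. The pieces between crossings then converge to orbit segments of $g$ that meet no entrance before their endpoints.

If a label converges to a pair in $U\times U$, local finiteness lets us assume that its type is constant. Otherwise it converges to $(x,x)$ with $x\in\partial U$. In that case the two adjacent limit pieces are joined by an orbit segment of $g$ along the side, and we merge them. The limit is thus a string, and dimensions do not increase along it. If its first and last dimensions agree, all its transitions are level. They then miss the sides, so no merging took place.

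The same reasoning applies to a sequence of strings of level transitions. A subsequence has constant cells and converges to such a string, so by transversality it is eventually constant. Hence there are only finitely many strings of level transitions.

We conclude that, for small $\epsilon$, the dimension of the type cannot increase from one crossing of type in $\cK$ to the next along the given orbit. If it stays the same, the segment between them has the types of one of these finitely many strings, and follows that string as closely as we please.

\emph{Step 2: the equation of a level transition.} Consider one of the finitely many transitions just found, from $\bar y\in\ri\sigma$ to $\bar x\in\ri\sigma'^*$, with Poincar\'e map $h$. Nearby orbits meet no slab on the way. When Lemma \ref{comb}(2) applies, crossings with labels $(x,y)\in\sigma^*\times\sigma$ and $(x',y')\in\sigma'^*\times\sigma'$ are joined along this transition exactly when
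\begin{equation}\label{cross}
h\big(\epsilon x+(1-\epsilon)y\big)=(1-\epsilon)x'+\epsilon y'.
\end{equation}
Following Shilnikov's method \cite{shilnikov}, we solve for $(y,x')$ and treat $(\epsilon,\epsilon x,\epsilon y')$ as small parameters. When they vanish, $(\bar y,\bar x)$ is a nondegenerate solution by transversality. The implicit function theorem gives a compact neighborhood of $(\bar y,\bar x)$ in $\ri\sigma\times\ri\sigma'^*$ in which \eqref{cross} has a unique solution
\[(y,x')=\Phi(x,y')\]
for all small $\epsilon$ and all $(x,y')\in\sigma^*\times\sigma'$. The Lipschitz constant of $\Phi$ is $O(\epsilon)$. We take it to be at most $\frac12$ in the max norms on the products.

\emph{Step 3: a boundary value problem.} By Step 1 the dimension of the types along the given orbit is eventually constant. After discarding an initial segment, its crossings have types $\sigma_k$ and labels $(x_k,y_k)$ that lie in the compact sets supplied by Step 2. So Lemma \ref{comb}(2) applies to them, and
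\begin{equation}\label{bvp}
(y_k,x_{k+1})=\Phi_k(x_k,y_{k+1}).
\end{equation}
Choose $k_0<k_1$ with $\sigma_{k_0}=\sigma^-$ and $\sigma_{k_1}=\sigma^+$. Impose the boundary values $\tilde x_{k_0}=x_{\sigma^-}$ and $\tilde y_{k_1}=y_{\sigma^+}$. The right sides of \eqref{bvp} then define a contraction of $\prod_{k_0\leq k<k_1}\sigma_k\times\sigma_{k+1}^*$. Its fixed point gives labels $(\tilde x_k,\tilde y_k)$ in compact subsets of $\ri\sigma_k^*\times\ri\sigma_k$ that do not depend on $\epsilon$. By Lemma \ref{comb}(2) they are the labels of an orbit segment, which begins and ends as required.

Let $e_k$ be the distance between $(y_k,x_{k+1})$ and $(\tilde y_k,\tilde x_{k+1})$. Set $e_{k_0-1}=e_{k_1}=c$, where $c$ bounds the diameters of all cells and duals. Then $e_k\leq\frac12\max\{e_{k-1},e_{k+1}\}$, so
\[e_k\leq c\,2^{-\min\{k-k_0,\ k_1-k\}}.\]
Fix $k_0$, let $k_1\to\infty$, and take $k$ midway between them. The $k$th crossings of the segment and of the given orbit approach each other, and the latter accumulate on the $\omega$-limit set.
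\end{proof}

\section{Realization of the Classes}\label{sec:proof}

We now prove Theorem \ref{main}. We first place slabs so that every recurrent orbit has to cross them. We then connect finitely many of their cells to the homes by shears. Each shear is enclosed between two further slabs, so that it also connects the cells of any orbit it drags. This is why no second round of shears is needed.

Take $g_0$ and $\cD'$ from Proposition \ref{base}. Put $\Omega=\bigcup\cD'$ and $W=\bigcup_DW_D$. Enclose the zeros of $g_0$ in small disjoint closed balls on which $0\in F_x$. Take each ball inside a class, away from the bridges and from the sets $S^1\times\overline B_3$ of the homes. Let $E$ be the union of these balls.

\subsection{A net of slabs}

Every forward orbit of $g_0$ accumulates on a minimal set in $\Omega$. If that set is a zero, the orbit enters the interior of $E$. If it meets $W$, then it meets some $Q_D$ by Lemma \ref{homelemma}, and the orbit enters the interior of $W$. Otherwise the minimal set has a point off the bridges, and the orbit crosses any small transverse disc centered there.

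By compactness there are finitely many closed transverse discs in $\Omega\setminus W$, missing the bridges, such that every forward orbit meets the interior of a disc or of $W\cup E$. We make them disjoint in the usual way \cite{bw}. Treating one disc at a time, cover it by smaller discs, and slide these along the flow by distinct small times so that they miss the discs already placed.

Add to each disc $\Sigma$ a twin $\varphi^s(\Sigma)$, with $s>0$ small. Then choose $\tau_0>0$ so that the flow boxes $\varphi^{[-\tau_0,\tau_0]}(\Sigma)$ of all discs, twins included, are embedded and disjoint, lie in $\Omega\setminus W$, and miss the bridges. Let $P$ be the compact set consisting of
\begin{itemize}
\item the faces $\varphi^{\pm\tau_0}(\Sigma)$,
\item the endpoints of the bridges, and
\item one interior point of each ball of $E$, chosen off the zeros and off the flow boxes.
\end{itemize}

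For each $D\in\cD'$ choose points $a_D$ and $b_D$ just outside the faces $z_1=-2$ and $z_1=2$ of $W_D$. Short orbit segments then lead from the interior of $\Wout_D$ to $a_D$, and from $b_D$ into the interior of $\Win_D$, missing the flow boxes and bridges. A \emph{route} through $p\in P\cap D$ is a smooth admissible path in $D\setminus W$ from $a_D$ through $p$ to $b_D$. Routes exist by Lemma \ref{homelemma}(2).

A route through $p$ can be bent to pass through any sufficiently close point, by a change inside a small closed ball about $p$ that misses the discs. So finitely many routes and balls serve all of $P$. Perturb these routes so that they meet the discs in finitely many interior points, and so that no such point on a twin $\varphi^s(\Sigma)$ is the image under $\varphi^s$ of such a point on $\Sigma$.

Remove from each open disc small disjoint closed discs around these points. If the holes are small, a hole of $\Sigma$ and a hole of its twin do not overlap under $\varphi^s$. Every forward orbit therefore still meets one of the perforated discs $U$ or the interior of $W\cup E$. Thicken the perforated discs to slabs $\varphi^{[0,\tau]}(\overline U)$, with $\tau<\tau_0$ so small that they miss the chosen routes and the balls used for bending. We call these slabs the \emph{net}. It has two properties.
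\begin{itemize}
\item[(N1)] Through every point of $P$ there is a route that misses the net.
\item[(N2)] There are $L_0,\eta>0$ and a compact subset $Z$ of the entrances of the net such that every $C^1$ path of duration $L_0$, with velocity within $\eta$ of $g_0$, meets $Z\cup W\cup E$.
\end{itemize}
The second follows from compactness of $M$ and transversality of the discs.

Give the net cells of mesh so small that combing keeps $g_0$ admissible and changes it by less than $\eta$. Let $\cK_0$ be the finite set of cells whose duals meet $Z$. For each $\sigma\in\cK_0$ choose $x_\sigma\in\ri\sigma^*$ and $y_\sigma\in\ri\sigma$.

\subsection{Shears along the routes}

We \emph{mark} finitely many points of $P$: the endpoints of the bridges, the chosen points of $E$, and the points $(-\tau_0,x_\sigma)$ and $(\tau_0,y_\sigma)$ for $\sigma\in\cK_0$, in flow box coordinates. Through each marked point choose a route as in (N1). Move the ends of these routes slightly so that the short orbit segments attaching them to $W$ are disjoint.

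By \emph{links} we mean the following disjoint orbit segments of $g_0$: these short segments, the bridges, and the segments $[-\tau_0,0]\times\{x_\sigma\}$ and $[\tau,\tau_0]\times\{y_\sigma\}$ for $\sigma\in\cK_0$. By general position we may assume that the routes are disjoint embedded oblique arcs, and that each meets the links only at its own ends and marked point.

Put a box $[-2\delta,2\delta]\times\overline U$ around each route, and write $(0,(t_*,0))$ for its marked point. Take the boxes so thin that they are disjoint, lie in their classes, and miss $W$ and the net. We also require that a link meet a box only in the segment of constant $z$ by which it arrives at or departs from the route. If the marked point is one of the chosen points of $E$, we require that the slice $z_1=t_*$ of the box lie in $E$.

Each box contains a \emph{lower slab} $[-2\delta,-\delta]\times\overline U$ and an \emph{upper slab} $[\delta,2\delta]\times\overline U$. For a box in the class $D$ we make four choices, in this order.
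\begin{enumerate}
\item Choose $\rho$ so that $U$ contains the closed $3\rho$-neighborhood of $[0,T]\times\{0\}$. Take it so small that orbits leaving the upper slab within $3\rho$ of $z=(T,0)$ follow the link into the interior of $\Win_D$ without meeting another box or slab. Likewise, orbits entering the lower slab within $3\rho$ of $z=0$ should have come directly from the interior of $\Wout_D$. Put $C=[0,T]\times\{|\hat z|\leq\rho\}$.
\item Give both slabs cells of mesh less than $\rho$ and less than $\dist((t_*,0),\partial C)$. Take the mesh so small that combing keeps $g_0$ admissible and changes it by less than $\eta$.
\item Choose an open set $C'\supset C$, within distance $\rho$ of $C$, such that every cell of the lower slab and every dual of the upper slab that meets $C'$ already meets $C$. This is possible by local finiteness.
\item Insert a shear satisfying \eqref{shear}, with $\supp\psi\subset C'$.
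\end{enumerate}

Apply Lemma \ref{generic} to the resulting field, using all the slabs, and comb the perturbed field to obtain $g_\epsilon$. Each statement below concerns a compact family of orbit segments that ends in an open set. So if the perturbation is small enough, $g_\epsilon$ is admissible and the following hold for all small $\epsilon$.
\begin{itemize}
\item[(B1)] There is a fixed neighborhood of $C$ such that orbits leaving the lower slab there go on to $\Win_D$, and orbits entering the upper slab there have come from $\Wout_D$.
\item[(B2)] Orbits that meet the support of a shear leave its lower slab and enter its upper slab within a fixed compact subset of $C'$.
\item[(B3)] For $\sigma\in\cK_0$ in the class $D$, orbits leaving the net in a fixed neighborhood of $y_\sigma$ go on to $\Win_D$. Orbits entering it in a fixed neighborhood of $x_\sigma$ have come from $\Wout_D$.
\item[(B4)] For $D\succ D'$ in $\cD$, some orbit runs from $\Wout_D$ to $\Win_{D'}$.
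\item[(B5)] Each ball of $E$ in the class $D$ meets an orbit segment from $\Wout_D$ to $\Win_D$.
\end{itemize}
For (B1), the shear takes $C$ to within $2\rho$ of $(T,0)$ by \eqref{shear}, and the upper slab moves points by less than $\rho$. The backward statement is symmetric. Statement (B2) holds because the flow of $\psi\,\partial_{z_1}$ preserves $\supp\psi$.

An orbit that follows a link to a marked point enters a lower slab near $(t_*,0)$. By the choice of mesh it leaves that slab in $C$, so (B1) applies. This and the symmetric statement give (B3). Applied at the two ends of a bridge, they give (B4). For (B5), use the box through the marked point of the ball, and take the orbit leaving its lower slab at $z=0$. It came from $\Wout_D$, crosses the slice $z_1=t_*$, and goes on to $\Win_D$.

\subsection{Recurrence of the combed flow}

Let $\cK^+$ consist of $\cK_0$ and the cells of lower slabs that meet the corresponding $C$. Let $\cK^-$ consist of $\cK_0$ and the cells of upper slabs whose duals meet $C$. Both sets are finite.

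For each new $\sigma\in\cK^+$ choose $y_\sigma\in\ri\sigma$ in the neighborhood of (B1). For each new $\sigma\in\cK^-$ choose $x_\sigma\in\ri\sigma^*$ in that neighborhood. Write $D$ for the class containing the slab of $\sigma$. By (B1) and (B3), for small $\epsilon$,
\begin{equation}\label{good}
\begin{aligned}
&\text{a crossing labelled }(\cdot,y_\sigma)\text{ with }\sigma\in\cK^+\text{ goes on to }\Win_D,\\
&\text{a crossing labelled }(x_\sigma,\cdot)\text{ with }\sigma\in\cK^-\text{ has come from }\Wout_D.
\end{aligned}
\end{equation}

\begin{lemma}\label{visits}
There is $L>0$ such that, for all small $\epsilon$, every orbit segment of $g_\epsilon$ of duration $L$ that misses $W\cup E$ contains a crossing of type in $\cK^+$ and a crossing of type in $\cK^-$.
\end{lemma}

\begin{proof}
Let $L_1$ bound the time needed to pass through any box or slab. It can be chosen independently of $\epsilon$. Put $L=L_0+2L_1$, and consider the middle part of the segment, of duration $L_0$.

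Suppose it meets the support of a shear. By (B2) the segment crosses the lower slab with a label $(x,y)$ such that $y\in C'$. The type of this crossing contains $y$, so it meets $C$ by the choice of $C'$ and belongs to $\cK^+$. In the same way the crossing of the upper slab has type in $\cK^-$.

Otherwise the velocity of the middle part is within $\eta$ of $g_0$, so it meets $Z$ by (N2). The crossing that starts there has a label $(x,y)$ with $x$ within $\epsilon\nu$ of $Z$. The dual of its type contains $x$, so for small $\epsilon$ it meets $Z$ by local finiteness. The type is then in $\cK_0\subset\cK^+\cap\cK^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\epsilon$ so small that the statements above hold and Proposition \ref{shadow} applies with $\cK=\cK^+\cup\cK^-$, any points $x_\sigma,y_\sigma$ not yet chosen being arbitrary. Let $H_D$ be the closure of the union of all orbit segments of $g_\epsilon$ from $\Wout_D$ to $\Win_D$.

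We claim that every minimal set $\Lambda$ of $g_\epsilon$ that misses $E$ meets $Q_D\cup H_D$ for some $D\in\cD'$. If $\Lambda$ meets $W$, this follows from Lemma \ref{homelemma}(1). If not, Lemma \ref{visits} shows that an orbit in $\Lambda$ satisfies the hypothesis of Proposition \ref{shadow} for some $\sigma^-\in\cK^-$ and $\sigma^+\in\cK^+$. The slabs of both cells lie in the one class $D$ that contains $\Lambda$. The proposition and \eqref{good} show that $\Lambda$ meets $H_D$.

Choose a smooth function $\theta:M\to[0,1]$ that vanishes exactly on $E$, and equals $1$ on $W$ and wherever $0\notin F_x$. Put
\[g=\theta g_\epsilon.\]
This field is smooth, and it is admissible by convexity. From now on $\ch$ refers to $g$. Let $K_D$ be the chain component containing $Q_D$.

Each ball of $E$ consists of equilibria, so it lies in one chain component. The set $E$ cuts an orbit segment of $g_\epsilon$ into pieces of orbits of $g$. Each piece is asymptotic to $E$ at any end where it was cut, and only finitely many pieces join different balls. By Lemma \ref{homelemma}(1) and (C1), every point $p$ on a $g_\epsilon$-orbit segment from $\Wout_D$ to $\Win_{D'}$ therefore satisfies
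\begin{equation}\label{between}
K_D\ch p\ch K_{D'}.
\end{equation}
In particular $H_D\subset K_D$. By (B5), each ball of $E$ also lies in some $K_D$.

Every chain component of $g$ contains a minimal set. That set is either a point of $E$ or a minimal set of $g_\epsilon$ that misses $E$, and in both cases it meets some $K_D$. So the sets $K_D$ with $D\in\cD'$ are all the chain components. Since $K_D\subset D$, this proves (1). Statement (2) follows from (B4) and \eqref{between} in one direction, and from Lemma \ref{reach} in the other.

If $n\geq4$, then $\cD'=\cD$. If $n=3$ and $D\in\cD'\setminus\cD$, then $K_D=S_D(g)$ by (C1), while $S_D(f)$ is empty. Proposition \ref{morse} shows that $K_D$ is isolated and has trivial index. This proves (3).
\end{proof}

\section{Intensity and Optimal Simplification}\label{sec:intensity}

We return to the setting of Example \ref{ex:euclid}, with an $r$-trapping domain $X\subset\R^n$. All attractors and sup norms are taken in $X$. Let $\cP_r(f)$ be the set of classes in $\cP(f)$ that lie in $X$.

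We recall the notions we need from \cite{mm}. Let $P_s(A)$ be the set reachable from $A$ along $\dot x=f(x)+c(t)$ with $\|c\|_\infty\leq s$. The intensity $\mu(A)$ is the supremum of those $s$ for which $P_s(A)$ lies in a compact subset of the basin of $A$. We set $\mu(\varnothing)=\infty$. An attractor $A$ of $f$ \emph{continues immediately} to an attractor $\hat A$ of $g$ if one set is an attractor block for both fields, with $\omega$-limit sets $A$ and $\hat A$. Meyer and McGehee prove the following \cite[Section 6]{mm}.
\begin{itemize}
\item[(MM)] If $0<s<\mu(A)$, then $\overline{P_s(A)}$ is an attractor block for $f$ with $\omega$-limit set $A$. It is also an attractor block for every $g$ with $\fnorm{f-g}<s$.
\end{itemize}

For an attractor $A$ of $f$, let $I(A)$ be the set of classes that contain a chain component lying in $A$.

\begin{lemma}\label{downsets}
The map $A\mapsto I(A)$ is an order isomorphism from the attractors with $\mu(A)\geq r$ onto the down-sets of $\cP_r(f)$.
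\end{lemma}

\begin{proof}
An admissible path uses a control of norm less than $r$. Conversely, if $s<r$, every point of $\overline{P_s(A)}$ is the end of an admissible path from $A$. To see this, use the invariance of $A$ to assume that trajectories last at least one unit of time. Approximate the control in $L^1$ by a continuous one with the same bound, and use the spare $r-s$ to correct the endpoint. Hence $\mu(A)\geq r$ exactly when every admissible path from $A$ ends in the basin of $A$.

Suppose this holds. Chain recurrent points of the basin lie in $A$. So $I(A)$ is a down-set, and $A$ contains every chain component in its classes. By (C3), $I(A)$ determines $A$.

Given a down-set $I$, the points whose $\alpha$-limit sets lie in classes of $I$ form an attractor $A$, by Proposition \ref{morse} and (C4). It satisfies $I(A)=I$. If $a\in A$ and $a\to p$, the class of $\omega(p)$ lies weakly below that of $\alpha(a)$, so it is in $I$. Thus $p$ is in the basin, and $\mu(A)\geq r$. Both constructions preserve inclusion.
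\end{proof}

This identifies the stages in the conjecture of \cite{mm}. As $r$ grows, elements of $\cP_r(f)$ merge and order relations are added. These changes occur exactly when $r$ passes the intensity of some attractor. The next theorem shows that each stage is the full attractor structure of an actual system.

\begin{theorem}\label{lattice}
If $n\geq4$, there is a smooth field $g$ with $\fnorm{f-g}<r$ and a lattice isomorphism $A\mapsto\hat A$ from the attractors of $f$ with $\mu(A)\geq r$ onto all attractors of $g$, such that each $A$ continues immediately to $\hat A$.
\end{theorem}

\begin{proof}
Take $g$ from Theorem \ref{main} with $\cD=\cP(f)$. By (C4) its attractors correspond to the down-sets of $\cP_r(f)$. Let $\hat A$ be the one corresponding to $I(A)$. This is an isomorphism by Lemma \ref{downsets}.

Choose $s$ with $\fnorm{f-g}<s<r$, so close to $r$ that $P_s(A)$ meets $K_D$ for every $D\in I(A)$. By (MM), $\overline{P_s(A)}$ is an attractor block for both fields, and by (C3) it contains these components. It contains no other $K_D$, because its points are reachable from $A$ and $I(A)$ is a down-set. Its $\omega$-limit set under $g$ is therefore $\hat A$.
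\end{proof}

Finally we count alternative stable regimes. Let $m(g)$ be the largest number of pairwise disjoint nonempty attractors of $g$, possibly infinite. Put
\[\mu_k(f)=\sup\Big\{\min_{1\leq i\leq k}\mu(A_i)\ :\ A_1,\dots,A_k\text{ are disjoint nonempty attractors of }f\Big\},\]
with $\mu_k(f)=0$ if there are no such attractors.

\begin{theorem}\label{count}
Let $n\geq3$. The minimum of $m(g)$ over $\fnorm{f-g}<r$ is the number of minimal elements of $\cP_r(f)$, and a smooth field attains it. Consequently, if $k\geq1$ and $\mu_{k+1}(f)<r$, then
\[\inf\{\fnorm{f-g}:m(g)\leq k\}=\mu_{k+1}(f).\]
\end{theorem}

\begin{proof}
Let $j$ be the number of minimal elements. By Lemma \ref{downsets}, it is also the largest number of disjoint nonempty attractors $A_1,\dots,A_j$ of intensity at least $r$.

Suppose $\fnorm{f-g}<s<r$. The sets $\overline{P_s(A_i)}$ lie in the basins of the $A_i$, so they are disjoint. They are attractor blocks for $g$ by (MM), and hence $m(g)\geq j$.

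Now take $g$ from Theorem \ref{main} with $\cD=\cP(f)$. By (C4), $m(g)$ is the number of its minimal chain components, each of which is an attractor. A nonempty attractor has nontrivial Conley index, so none of the extra components in dimension three is minimal. By part (2) of the theorem, $K_D$ can be minimal only if $D$ is. Hence $m(g)\leq j$.

The formula follows by applying the first assertion with $r$ replaced by numbers just above $\mu_{k+1}(f)$ and, if it is positive, just below it.
\end{proof}

The numbers $\mu_k(f)$ thus play the role that singular values play for a matrix, with the number of disjoint attractors in place of the rank.

\section{Conclusions}

A bound on the modeling error determines an ordered set of classes, and every model within the bound has a Morse decomposition subordinate to it. We have shown that in dimension at least four nothing finer can be inferred, because one smooth model has exactly the classes of $f$ as its chain components. Intensity therefore accounts for the whole lattice of attractors that is protected against errors of a given size. In dimension at least three it also gives the exact distance to a loss of multistability. Since a tolerance may vary across state space, Theorem \ref{main} covers state-dependent norms on the error as well.

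Several questions remain. In dimension three, extra components can arise only from the bridges, so they can be avoided if one does not ask to realize the order. We do not know whether they can be avoided in general. In the plane the order cannot always be realized, but we have not decided whether part (1) of Theorem \ref{main} holds there. Combing uses perturbations in every direction, so the proof does not cover errors confined to some of the coordinates. Finally, a class of trivial index may contain no recurrence at all for some admissible field. Deciding when this happens would determine the least total number of chain components compatible with a given error.

\end{document}
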